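\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}

\newcommand{\Ad}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\operatorname{res}}
\newcommand{\mmax}{\mu_{\max}}

\begin{document}

\title{Sharp and nearly sharp eigenvalue thresholds for the vertex-connectivity of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\lambda^*(r,t)$ be the infimum of the second largest eigenvalue over connected $r$-regular
graphs with vertex-connectivity at most $t$. For $2\le t<\frac{r+2}{2}$, O and Sui gave a lower
bound that is attained for only $r^{o(1)}$ values of $t$ for each $r$. We determine
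$\lambda^*(r,t)$ to within $O(r^{-3})$, uniformly over this whole range. We also show that for
large $r$ every extremal graph consists of an independent cut and two nearly complete sides, joined
with degrees as equal as possible. We find $\lambda^*(r,t)$ exactly, with all extremal graphs, for a
positive proportion of all pairs $(r,t)$. When $4\mid t$ we find it exactly for all $r$ that are
large in terms of $t$. These results disprove a conjecture of Wang and Zhou for every value of its
parameter.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We denote the adjacency matrix of $G$ by $\Ad$, its eigenvalues by
$\lambda_1(G)\ge\lambda_2(G)\ge\cdots$, and the vertex-connectivity of $G$ by $\kappa(G)$. The
number of neighbors of a vertex $u$ in a set $X$ is $d_X(u)$. The numbers of edges inside $X$ and
between $X$ and $Y$ are $e(X)$ and $e(X,Y)$.

By a theorem of Fiedler~\cite{F}, a non-complete $r$-regular graph satisfies
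$\lambda_2(G)\ge r-\kappa(G)$. The problem of finding the best inequality of this kind
(see~\cite{ABMOZ,ZW}) asks for
\[
\lambda^*(r,t)=\inf\{\lambda_2(G):\ G\text{ is connected and $r$-regular, }\kappa(G)\le t\}.
\]
Following~\cite{OS}, we call a number $c\le\lambda^*(r,t)$ a \emph{threshold} for $(r,t)$, and we
call it \emph{sharp} if one of these graphs has $\lambda_2=c$. Such a graph is \emph{extremal}.
The corresponding problem for edge-connectivity was completed in~\cite{OPPZ}. For vertex-connectivity,
Zhang and Wang~\cite{ZW} solved the case $t=1$, and Zhang solved the case $t=2$, $r\ge4$
(see~\cite{OS,WZ} for the statement).

Two recent papers treat larger $t$. O and Sui~\cite{OS} proved that $\lambda^*(r,t)=r-t$ for
$\frac{r+2}{2}\le t\le r-1$. For $2\le t<\frac{r+2}2$ they obtained the threshold
$\min\{\psi,\psi_{\rm bd}\}$, where
\[
\psi=\frac{r-1+\sqrt{(r+1)^2-2rt}}{2}
\]
and $\psi_{\rm bd}$ is a second explicit algebraic number. Sharpness requires either a solution of
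$r\mid2k(k-1)$ or a representation of $(r+1)^2+1$ as a sum of two squares, so for a given $r$ it
occurs for only $r^{o(1)}$ values of $t$. The remaining pairs form the main open problem
of~\cite{OS}. Wang and Zhou~\cite{WZ} obtained further thresholds when $t=O(\sqrt r)$. They left
their sharpness open, and conjectured the value of $\lambda^*(r,2l)$ for large $r$ with $l\mid r+1$.

From now on $r\ge3$ and $2\le t\le\frac{r+1}{2}$. A \emph{$t$-cut} of $G$ is a partition $(A,S,B)$
of $V(G)$ with $|S|=t$, with nonempty \emph{sides} $A$ and $B$, and with $e(A,B)=0$. An integer
sequence is \emph{almost constant} if any two of its terms differ by at most $1$. The cut is
\emph{balanced} if $S$ is independent and the three sequences $(d_S(u))_{u\in A}$,
$(d_S(u))_{u\in B}$ and $(d_A(s))_{s\in S}$ are almost constant.

A \emph{profile} is a quadruple $\pi=(a,K,b,L)$ of positive integers such that
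\begin{equation}\label{eq:profile}
\begin{gathered}
a(r+1-a)\le K\le at,\qquad b(r+1-b)\le L\le bt,\qquad K+L\le rt,\\
K\equiv ra,\qquad L\equiv rb,\qquad K+L\equiv rt\pmod 2 .
\end{gathered}
\end{equation}
It is \emph{full} if $K+L=rt$. Let $\mu(\pi)$ be the smaller root of the quadratic equation
\begin{equation}\label{eq:mu}
\Bigl(1+\frac ta-\frac{tx}{K}\Bigr)\Bigl(1+\frac tb-\frac{tx}{L}\Bigr)=1,
\end{equation}
and let $\Theta(r,t)$ be the minimum of $r-\mu(\pi)$ over the full profiles with $a,b\le r+2$. In
Subsection~\ref{sec:con} we attach to each full profile an explicit matrix $Q^*(\pi)$ of order at
most six. Let $\Theta^*(r,t)$ be the minimum of $\lambda_2(Q^*(\pi))$ over the full profiles with
$a,b\le2r$. Our first theorem covers the whole range of $t$.

\begin{thm}\label{thm:main}
There are absolute constants $C$ and $r_0$ such that the following hold for
$2\le t\le\frac{r+1}{2}$.
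\begin{enumerate}
\item[$(i)$] $\Theta(r,t)$ is a threshold, and $\Theta(r,t)\ge\min\{\psi,\psi_{\rm bd}\}$. If
$r\ge r_0$, then $\lambda^*(r,t)\le\Theta(r,t)+C/r$.
\item[$(ii)$] If $r\ge r_0$, then extremal graphs exist. Every $t$-cut of an extremal graph is
balanced, and each side induces the complement of a graph of maximum degree at most $C$.
\item[$(iii)$] If $r\ge r_0$, then
$\Theta^*(r,t)\le\lambda^*(r,t)\le\Theta^*(r,t)+C/r^3$.
\end{enumerate}
\end{thm}

In comparison, the threshold of~\cite{OS} can be too small by a positive constant
(Remark~\ref{rem:compare}).

We next give exact values. For $t\le r/3$, let $k$ be the largest integer with $k\le\frac{r+1}2$ and
$k(r+1-k)\le\frac{rt}2$, and put
\[
m=\frac{rt}{2}-k(r+1-k),\qquad \rho=\rho(r,t)=\frac{r-k-2+\sqrt{(r-k+2)^2-4m}}{2}.
\]

\begin{thm}\label{thm:exact}
Suppose that
\[
\text{\rm(a) } t\le\frac r3\ \text{ and }\ 2k+2m+\frac{4t^2}{r}\le r,\qquad\text{or}\qquad
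\text{\rm(b) } t\text{ is odd and } r\ge\tfrac32(t+1)^2 .
\]
Then $\rho$ is a threshold for $(r,t)$. It is sharp if and only if $r$ is even and $4\mid rt$. In that
case the extremal graphs are exactly the $r$-regular graphs with a $t$-cut in which both sides
induce $K_{r+1-k}$ minus a matching of $\frac m2$ edges, and each cut vertex has $\frac r2$
neighbors in each side and equally many matched neighbors in the two sides.
\end{thm}

For large even $r$ this gives $\lambda^*(r,t)$ for more than $r/16$ values of $t$, and for more than
$r/8$ values when $4\mid r$ (Corollary~\ref{cor:density}). Condition (a) holds whenever $t=2l$ and
$r\ge2l^2+8$, with $k=l$ and $m=l(l-1)$. In this special case the inequality $\lambda_2\ge\rho$ is due
to Wang and Zhou~\cite[Theorem~1.1]{WZ}, who prove it for $r>2l^2$; the sharpness is new. In case (b)
their bound is $r-\frac{rt}{2(r+1-k)}$, which is smaller than $\rho$.

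For even $t$, our last theorem treats odd $r$.

\begin{thm}\label{thm:odd}
Fix $l\ge2$, and let $r$ be odd and sufficiently large. Then
$\lambda^*(r,2l)=\rho+lr^{-2}+O(r^{-3})$. Moreover:
\begin{enumerate}
\item[$(i)$] $\lambda^*(r,4)=\frac12\bigl(r-5+\sqrt{(r+1)^2-8}\,\bigr)$.
\item[$(ii)$] Let $l\ge3$, and suppose that $l$ is even or $l\mid r+1$. Put $\nu=2l^2(l-2)$ if $l$
is even and $\nu=r+1-l^2$ if $l$ is odd. Then $\lambda^*(r,2l)$ is the largest root of
$(1-\Gamma_0)(lx-\Gamma_2)=\Gamma_1^2$, where
\[
\Gamma_0=\frac{r+1-l^2}{x+1}+\frac{l(l-1)}{x+2},\quad
\Gamma_1=\frac{l(l-1)^2}{x+2}-\frac{l^2(l-2)}{x+1},\quad
\Gamma_2=\frac{\nu}{x+1}+\frac{l(l-1)^3}{x+2}.
\]
\end{enumerate}
\end{thm}

Thus, for each $t$ divisible by $4$, the problem is solved for all large $r$.
Theorems~\ref{thm:exact} and~\ref{thm:odd} also give the true value throughout the range of the
conjecture of Wang and Zhou, and it differs from the conjectured one (Remark~\ref{rem:conj}).

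Our starting point, the three-part quotient matrix together with the inequalities
in~\eqref{eq:profile}, is taken from~\cite{OS,WZ}. Sides that are cliques minus a matching appear
in~\cite{WZ,ZW}. The plan of first forcing both sides to have order $r+1-k$ is also used
in~\cite{WZ}. Our main addition is to exploit the large gap between $\lambda_2$ and $\lambda_3$. This
gap yields upper bounds on $\lambda_2$ that are accurate enough to decide whether a single edge
switch lowers it.

Section~\ref{sec:def} contains the tools. Theorem~\ref{thm:main} is proved in
Subsections~\ref{sec:prof}--\ref{sec:six}, and Theorems~\ref{thm:exact} and~\ref{thm:odd} in
Subsections~\ref{sec:exact} and~\ref{sec:odd}. Section~\ref{sec:remark} answers a further question
from~\cite{OS} and states what remains open.

\section{Definitions and Tools}\label{sec:def}

The \emph{quotient matrix} of a vertex partition has as its $(X,Y)$ entry the average of $d_Y(u)$ over
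$u\in X$. Its eigenvalues interlace those of the graph, and they are eigenvalues of the graph when the
partition is equitable~\cite{BH}. For a nonzero vector $z$ put
\[
R(z)=\frac{z^\top\Ad z}{|z|^2},\qquad \res(z)=\frac{|\Ad z-R(z)z|^2}{|z|^2}.
\]
Replacing $R(z)$ by any other number in the definition of $\res(z)$ can only increase the value. In an
$r$-regular graph, $(r-R(z))|z|^2=\sum_{uv\in E(G)}(z_u-z_v)^2$. The first inequality below is the
Kato--Temple inequality~\cite{K}.

\begin{lem}\label{lem:temple}
Let $G$ be $r$-regular, let $0\ne z\perp\one$, and write $R=R(z)$. Then
\[
(\lambda_2-R)(R-\lambda_3)\le\res(z)\le2r(\lambda_2-R).
\]
If $v$ is the projection of $z$ on the $\lambda_2$-eigenspace, then
$(\lambda_2-\lambda_3)|z-v|^2\le(\lambda_2-R)|z|^2$.
\end{lem}

\begin{proof}
On $\one^\perp$, the matrices $(\Ad-\lambda_2I)(\Ad-\lambda_3I)$ and $(\lambda_2I-\Ad)(\Ad+rI)$ are
positive semidefinite. Evaluating their quadratic forms at $z$ gives the first assertion. The second
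follows by expanding $z$ in eigenvectors.
\end{proof}

\begin{lem}\label{lem:third}
Let $(A,S,B)$ be a $t$-cut of $G$. Let $\gamma_1,\gamma_2,\gamma_3$ be the spectral radii of
$\overline{G[A]}$, $\overline{G[B]}$ and $G[S]$. Then
\[
\lambda_3(G)\le\tfrac12\sqrt{(|A|+|B|)t}+\max\{\gamma_1-1,\gamma_2-1,\gamma_3\}.
\]
\end{lem}

\begin{proof}
It suffices to bound $R(z)$ on the subspace, of codimension two, where $z$ sums to zero on $A$ and on
$B$. There the edges inside the three parts contribute at most the stated maximum. The biadjacency
matrix $N$ between $A\cup B$ and $S$ may be replaced by the matrix with entries $N_{us}-\frac12$,
whose Frobenius norm is $\frac12\sqrt{(|A|+|B|)t}$.
\end{proof}

We use two standard facts on degree sequences. An almost constant sequence of $n$ terms in $[0,n-1]$
with even sum is the degree sequence of a graph. Two almost constant sequences indexed by $X$ and $Y$,
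with a common sum in $[0,|X||Y|]$, are the degree sequences of a bipartite graph. For the latter,
give the vertices of $X$ successive intervals of a cyclic order on $Y$, and then permute $Y$.

\section{Main Results}\label{sec:main}

Let $G$ be connected and $r$-regular with $\kappa(G)\le t$. A component left by a minimum cut $S_0$ has
more than $r-|S_0|$ vertices, so moving some of them into $S_0$ produces a $t$-cut. For any $t$-cut
put $a=|A|$, $b=|B|$, $K=e(A,S)$ and $L=e(B,S)$. Counting degrees shows that $(a,K,b,L)$ is a profile,
and that it is full exactly when $S$ is independent.

For any profile we write $\alpha=K/a$ and $\beta=L/b$. Note that $\alpha,\beta\le t$ and
$a,b\ge r+1-t\ge t$. For a vertex $u$ in a side, $\bar d(u)$ is its degree in the complement of that
side. Thus $\bar d(u)=d_S(u)+a-r-1$ for $u\in A$.

In Subsections~\ref{sec:prof}--\ref{sec:six}, asymptotic notation refers to $r\to\infty$ and is
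uniform in $t$.

\subsection{Nearly optimal profiles}\label{sec:prof}

Denote the two factors in~\eqref{eq:mu} by $F_A(x)$ and $F_B(x)$. Then $x\le\mu(\pi)$ exactly when
both factors are positive and their product is at least $1$. Hence
$\min\{\alpha,\beta\}\le\mu(\pi)\le\max\{\alpha,\beta\}\le t$. Also $F_A+F_B\ge2$ at $\mu(\pi)$, that is,
\begin{equation}\label{eq:amgm}
\mu(\pi)\Bigl(\frac1K+\frac1L\Bigr)\le\frac1a+\frac1b .
\end{equation}
Put $\mmax=r-\Theta(r,t)$.

\begin{lem}\label{lem:lower}
If $G$ has a $t$-cut with profile $\pi$, then $\lambda_2(G)\ge r-\mu(\pi)$. Every profile satisfies
$\mu(\pi)\le\mmax$. If $r\ge7$, then $\mmax\ge t/3$.
\end{lem}

\begin{proof}
Let $(x_0,w_0,y_0)$ be a nonconstant eigenvector of the quotient matrix of $(A,S,B)$, with eigenvalue
$r-x$. Put $p=x_0-w_0$ and $q=w_0-y_0$. Subtracting consecutive eigenvalue equations gives
\begin{equation}\label{eq:pq}
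KF_A(x)\,p=Lq,\qquad LF_B(x)\,q=Kp .
\end{equation}
So the second eigenvalue of the quotient matrix is $r-\mu(\pi)$, and interlacing gives the first claim.

Raising $K$ or $L$, or lowering $a$ or $b$, increases $\mu(\pi)$. We have
\begin{equation}\label{eq:room}
(at-K)+(bt-L)\ge t+(rt-K-L),
\end{equation}
so in a profile that is not full one of $K,L$ can be raised by $2$. If $a\ge r+3$, then $a$ can be
lowered by $2$, and likewise for $b$. This proves the second claim.

Finally, there is a full profile with $a,b\in\{r+1,r+2\}$ and $K,L\ge\frac{rt}2-1$. For $r\ge7$ it has
$\alpha,\beta\ge t/3$.
\end{proof}

Fix a constant $C_0\ge0$, and call $\pi$ \emph{good} if $\mu(\pi)\ge\mmax-C_0/r$. Implied constants
may depend on $C_0$. We shall use only $C_0=0$ and one absolute value of $C_0$.

\begin{lem}\label{lem:good}
For large $r$, a good profile satisfies $K,L\ge rt/16$ and
\begin{equation}\label{eq:tight}
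rt-K-L=O(1),\qquad a+\alpha=r+O(1),\qquad b+\beta=r+O(1).
\end{equation}
An $r$-regular graph with a $t$-cut satisfying~\eqref{eq:tight} has $\lambda_3\le0.44r$.
\end{lem}

\begin{proof}
We have $\mu(\pi)\ge t/4$, so~\eqref{eq:amgm} gives $K,L\ge rt/16$. At $\mu(\pi)$ both factors are at
most $2$, and hence at least $\frac12$. Evaluate all factors at $\mmax$ from now on. This lowers
them by $O(r^{-2})$, so $F_A,F_B\in[\frac13,2]$ and $F_AF_B\ge1-O(r^{-2})$. No profile has two positive
factors with product above $1$. Hence there is a constant $h\in\mathbb N$ with the following property.
\begin{quote}
$(*)$ Passing from $\pi$ to another profile cannot raise one factor by $\delta\ge h/r^2$ while
lowering the other by at most $\min\{\delta,1\}/16$.
\end{quote}
Raising $L$ by $j$ raises $F_B$ by at least $t\mmax j/(rt)^2\ge j/(3r^2)$, and similarly for $K$.
By~\eqref{eq:room}, one of $K,L$ can be raised by any even $j\le(rt-K-L)/2$. So $(*)$ gives
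$rt-K-L=O(1)$.

Next, $a<2r$, since otherwise replacing $a$ by $r+1$ or $r+2$ violates $(*)$. Suppose that
$a+\alpha\ge r+1+4h$, and put $a'=a-2h$. If $K\le a't$, then $(a',K,b,L)$ is a profile, and $F_A$ rises
by at least $2ht/a^2\ge h/r^2$, contrary to $(*)$.

So $K>a't$. Put $K'=K-2ht$ and $\alpha'=K'/a'$. Since $a'\ge t$, we have
\[
t\ge\alpha'>t-\frac{2ht}{a'}\ge t-2h\ge r+1-a',\qquad L+2ht<(r-a+4h)t\le bt .
\]
Thus $(a',K',b,L+2ht)$ is a profile. Here $F_B$ rises by at least $2ht/(3r^2)\ge h/r^2$. Since
$\alpha,\alpha'=t(1-O(1/r))$, the change in $F_A$ is
\[
\frac{2ht}{aa'}\Bigl(1-\frac{t\mmax}{\alpha\alpha'}\Bigr)\ge-O\bigl(t/r^3\bigr).
\]
This again contradicts $(*)$. So $r+1\le a+\alpha<r+1+4h$, and the same holds for $b+\beta$.

Now assume~\eqref{eq:tight}. Then $\alpha+\beta\ge(K+L)/\max\{a,b\}\ge t-O(1)$, so
$(a+b)t\le(2r-t)t+O(r)\le\frac34r^2+O(r)$. The three graphs in Lemma~\ref{lem:third} have $O(r)$ edges.
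Hence $\lambda_3\le\frac{\sqrt3}4r+O(\sqrt r)$.
\end{proof}

For a good profile put $\lambda_0=r-\mu(\pi)$, so that $\lambda_0\ge r-t\ge0.49r$. Scale the
corresponding eigenvector $(x_0,w_0,y_0)$ so that $p+q=1$; by~\eqref{eq:pq}, $p$ and $q$ are positive.
Let $z^0$ be the vector with these values on $A$, $S$ and $B$. Then $z^0\perp\one$ and
$R(z^0)=\lambda_0$. Its entries lie in $[-1,1]$, and $|z^0|^2$ has order $r$.

\begin{lem}\label{lem:margin}
There is an absolute constant $c>0$ such that, for large $r$, every good profile satisfies
$p,q\ge\frac1{32}$ and
\[
t-\alpha\le(1-c)\lambda_0p,\qquad t-\beta\le(1-c)\lambda_0q,\qquad a,b\le2(1-c)\lambda_0 .
\]
\end{lem}

\begin{proof}
By symmetry we treat only $A$. By~\eqref{eq:pq},
\[
p=\frac{L/t}{(K+L)/t+\alpha-\mu(\pi)}=(1+o(1))\frac{L/t}{\lambda_0+\alpha},
\]
and the first expression is at least $\frac1{32}$. By~\eqref{eq:tight},
$K/t=\alpha(r+1-\alpha)/t+O(1)\le r-t+O(1)$. Hence $L/t\ge t-O(1)$. As also $L/t\ge r/16$, we get
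$L/t\ge(1-o(1))t$. Since $\lambda_0\ge(1-o(1))t$,
\[
\lambda_0p\ge(1-o(1))\frac{t^2}{t+\alpha}.
\]
Now $\alpha=K/a\ge t/17$, so $t-\alpha\le(1-17^{-2})\,t^2/(t+\alpha)$. Finally,
$2\lambda_0-a\ge r-2t+\frac t{17}-O(1)\ge\frac r{34}-O(1)$.
\end{proof}

\subsection{A construction}\label{sec:con}

A full profile $\pi$ determines the three degree sequences of a balanced cut. Split each of $A,S,B$
into two \emph{classes}, one of which may be empty:
\begin{itemize}
\item the vertices of $A^+$ have $\lfloor\alpha\rfloor$ neighbors in $S$, and those of $A^-$ have one more;
\item the vertices of $S^-$ have $\lfloor K/t\rfloor$ neighbors in $A$, and those of $S^+$ have one more;
\item the vertices of $B^-$ have $\lfloor\beta\rfloor$ neighbors in $S$, and those of $B^+$ have one more.
\end{itemize}
The sizes of the classes depend only on $\pi$.

For $X\in\{A,B\}$, the degrees prescribe the row and column sums of the $2\times2$ table of edge
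numbers between $X^\pm$ and $S^\pm$. Consider the tables in which every entry lies between $0$ and the
product of the two class sizes. One exists, by the bipartite construction in Section~\ref{sec:def}.
Let $e^*(X^\pm,S^\pm)$ be the one with the least entry $e^*(X^+,S^+)$. Put $e^*(X^+,X^-)=|X^+||X^-|$
for $X\in\{A,B\}$, and put $e^*=0$ for all other pairs of distinct classes.

Define $Q^*(\pi)$ to be the matrix indexed by the nonempty classes with off-diagonal entries
$e^*(Y,Z)/|Y|$ and with all row sums equal to $r$. Equivalently,
\begin{equation}\label{eq:Qstar}
r-\lambda_2(Q^*(\pi))=\min_z\frac{\mathcal E^*(z)}{|z|^2},\qquad
\mathcal E^*(z)=\sum_{\{Y,Z\}}e^*(Y,Z)(z_Y-z_Z)^2,
\end{equation}
where $z$ ranges over the nonzero vectors orthogonal to $\one$ that are constant on each class.
Taking $z$ constant on $A$, $S$ and $B$ shows that $\lambda_2(Q^*(\pi))\ge r-\mu(\pi)$.

\begin{lem}\label{lem:con}
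For large $r$ and every good full profile $\pi$, there is a connected $r$-regular graph $G_\pi$ with a
balanced $t$-cut of profile $\pi$ such that:
\begin{enumerate}
\item[$(i)$] for $X\in\{A,B\}$ we have $e(X^\pm,S^\pm)=e^*(X^\pm,S^\pm)$, and only $O(1)$ edges
between $X^+$ and $X^-$ are missing;
\item[$(ii)$] $d_Z(u)=Q^*_{YZ}+O(1)$ for all classes $Y,Z$ and all $u\in Y$;
\item[$(iii)$] $\lambda_2(G_\pi)\le\lambda_0+O(1/r)$.
\end{enumerate}
\end{lem}

\begin{proof}
On each class of a side $X$, prescribe an almost constant sequence of degrees into $S^+$ with the
required sum. The remaining degrees, into $S^-$, are then almost constant too. Do the same on each
class of $S$ for the degrees into $X^+$ and $X^-$. Each of the four blocks can now be realized as a
bipartite graph.

The required degrees $\bar d(u)$ on $X$ are bounded, by~\eqref{eq:tight}. They are almost constant, and
their sum is even by~\eqref{eq:profile}. On one class $\bar d$ is even, so the sum over each class
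is even. If each nonempty class has more vertices than its value of $\bar d$, delete from the
complete graph on $X$ a regular graph inside each class. Otherwise one class has bounded size, and we
delete any graph with these degrees. This gives $(i)$ and $(ii)$.

All entries of $\Ad z^0-\lambda_0z^0$ are $O(1)$, so $\res(z^0)=O(1)$. Lemmas~\ref{lem:temple}
and~\ref{lem:good} give $(iii)$. In particular $\lambda_2<r$, so $G_\pi$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
Lemma~\ref{lem:lower} shows that $\Theta$ is a threshold. The proof of the bound in~\cite{OS} derives
$r-\mu(\pi)\ge\min\{\psi,\psi_{\rm bd}\}$ from the inequalities in~\eqref{eq:profile} alone, so it applies
to every profile. For the upper bound, apply Lemma~\ref{lem:con} with $C_0=0$ to a profile attaining
$\Theta$.
\end{proof}

\subsection{The structure of extremal graphs}\label{sec:str}

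From now on fix an absolute $C_0$ such that $\lambda^*<\Theta+C_0/r$ for large $r$. If
$\lambda_2(G)\le\Theta+C_0/r$, then every $t$-cut of $G$ has a good profile, so $G$ has $O(r)$ vertices.
Hence extremal graphs exist.

Let $G$ be extremal, fix a $t$-cut, and put $\lambda=\lambda_2(G)=\lambda_0+O(1/r)$. By
Lemmas~\ref{lem:temple} and~\ref{lem:good}, there is a $\lambda$-eigenvector $v$ with
$|v-z^0|=O(r^{-1/2})$, and $|\Ad z^0-\lambda_0z^0|^2=O(r)$. The entry of $\Ad z^0-\lambda_0z^0$ at
$u\in A$ is $(\alpha-d_S(u))p$. Therefore
\begin{equation}\label{eq:rough}
d_S(u)=\alpha+O(\sqrt r)\quad\text{and}\quad\bar d(u)=O(\sqrt r)\qquad(u\in A),
\end{equation}
and likewise on $B$.

\begin{lem}\label{lem:switch}
Let $u,u',y,y'$ be distinct vertices such that $uy$ and $u'y'$ are edges, while $uy'$ and $u'y$ are
non-edges that do not join $A$ to $B$. Put $\Delta_1=v_u-v_{u'}$ and $\Delta_2=v_y-v_{y'}$. Then
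\[
\lambda\Delta_1\Delta_2\le(1+o(1))(\Delta_1^2+\Delta_2^2).
\]
\end{lem}

\begin{proof}
Replace $uy,u'y'$ by $uy',u'y$. The new graph is $r$-regular and has the same $t$-cut, which still
satisfies~\eqref{eq:tight}. Let $\Ad'$ be its adjacency matrix and $\lambda_i'$ its eigenvalues. Then
$\lambda_3'\le0.44r$. Also $\lambda_2'\ge\lambda$, by extremality if the new graph is connected and
trivially otherwise.

The vector $f=(\Ad'-\lambda I)v=(\Ad'-\Ad)v$ is supported on the four vertices, and
\[
v^\top f=-2\Delta_1\Delta_2,\qquad |f|^2=2(\Delta_1^2+\Delta_2^2),\qquad |\Ad'f|\le2\sqrt r\,|f|.
\]
Let $v_i$ and $f_i=(\lambda_i'-\lambda)v_i$ be the coordinates of $v$ and $f$ in an orthonormal
eigenbasis of $\Ad'$ whose first vector is constant. Then $v_1=0$, so
\[
2\Delta_1\Delta_2=\sum_{i\ge2}(\lambda-\lambda_i')v_i^2\le\sum_{i\ge3}\frac{f_i^2}{\lambda-\lambda_i'}
\le\frac{|f|^2}{\lambda}+O(r^{-2})\sum_i|\lambda_i'|f_i^2 .
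\]
The last sum is at most $|f|\,|\Ad'f|\le2\sqrt r\,|f|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Put $\sigma=e(S)$, which is $O(1)$ by~\eqref{eq:tight}. Define $H(u)$ to be $-d_S(u)$ on $A$, $d_A(u)$ on
$S$, and $d_S(u)$ on $B$. Put $\gamma_A=p$, $\gamma_S=1$ and $\gamma_B=q$. For $u,u'$ in the same part
$X$ let
\[
\omega(u,u')=\frac{\lambda(v_u-v_{u'})}{\gamma_X},\qquad j(u,u')=H(u)-H(u'),
\]
and let $\Omega$ be the maximum of $\omega(u,u')$ over all such pairs.

\medskip\noindent\emph{Claim 1.}
$\bigl|\omega(u,u')-(1+o(1))j(u,u')\bigr|\le(1-\frac c2)\Omega+O(\sigma)$.

\smallskip
The number $\lambda(v_u-v_{u'})$ is the sum of $v$ over $N(u)\setminus N(u')$ minus the sum over
$N(u')\setminus N(u)$. Match these two sets, which have equal size, using as many pairs as possible
within a single part. Apart from $O(\sigma)$ vertices, what remains is $|j|$ pairs. Each of them
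contributes $\pm(\gamma_X+o(1))$, with the sign of $j$.

If $X=A$, then by~\eqref{eq:rough} there are at most $t-\alpha+O(\sqrt r)$ pairs within $S$ and
$O(\sqrt r)$ pairs within $A$. Together they contribute at most $(t-\alpha+O(\sqrt r))\Omega/\lambda$ in
absolute value. The case $X=B$ is symmetric. If $X=S$, there are at most $a/2$ pairs within $A$ and
$b/2$ within $B$, contributing at most $(ap+bq)\Omega/(2\lambda)$. In each case Lemma~\ref{lem:margin}
gives the claim.

\medskip\noindent\emph{Claim 2.} If $j(u,u')>\sigma$, then $\omega(u,u')\le1+o(1)$.

\smallskip
Comparing degrees gives vertices $y\in N(u)\setminus N(u')$ and $y'\in N(u')\setminus N(u)$, different
from $u$ and $u'$, such that $(y,y')$ lies in $A\times S$, $A\times B$ or $S\times B$ according as $X$ is
$A$, $S$ or $B$. Lemma~\ref{lem:switch} applies with $\Delta_1=o(1)$ and $\Delta_2=\gamma_X+o(1)$, and
proves the claim.

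\medskip
Apply the two claims to a pair attaining $\Omega$. If $j>\sigma$, then $\Omega\le1+o(1)$. Otherwise
$\Omega=O(\sigma)$. Thus
\begin{equation}\label{eq:Omega}
\Omega\le1+o(1)+O(\sigma).
\end{equation}
By Claim 1, every $j(u,u')$ is $O(1)$. With~\eqref{eq:tight}, this gives $\bar d(u)=O(1)$ on both
sides.

We show next that $\sigma=0$. One of $K,L$, say $L$, is at most $r(r+1)/4$. Then $b(r+1-b)\le L$ gives
$b\ge\frac12(r+1+\sqrt r)$, and so $a+b-r\ge\frac12\sqrt r$. Suppose that $ss'$ is an edge in $S$. Then
$s$ has at least $\frac14\sqrt r$ non-neighbors in one of the sides, and $s'$ has at least
$\frac14\sqrt r-O(1)$ non-neighbors in that same side. As $\bar d$ is bounded, this side contains an edge
$uy$ with $u\not\sim s$ and $y\not\sim s'$. Apply Lemma~\ref{lem:switch} with $u'=s'$ and $y'=s$. Then
$\Delta_1$ and $\Delta_2$ are both $p+o(1)$ or both $-q+o(1)$, a contradiction.

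So $S$ is independent, and $\Omega\le1+o(1)$ by~\eqref{eq:Omega}. Claim 1 now gives
$|j(u,u')|\le2-\frac c2+o(1)<2$ for all pairs. Hence the cut is balanced.
\end{proof}

\subsection{The six-class threshold}\label{sec:six}

\begin{lem}\label{lem:sign}
Let $r$ be large and let $\pi$ be a good full profile. A minimizer $z$ in~\eqref{eq:Qstar} can be scaled
so that $|z-z^0|=O(r^{-1/2})$. Then $\Delta_X:=z_{X^+}-z_{X^-}$ is positive and $O(1/r)$ for each part
$X$ with two nonempty classes.
\end{lem}

\begin{proof}
Write $Q=Q^*(\pi)$ and $\lambda=\lambda_2(Q)$. In $G_\pi$ we have $R(z)\ge\lambda\ge\lambda_0=R(z^0)$ and
$\lambda_2(G_\pi)\le\lambda_0+O(1/r)$. So $\lambda=\lambda_0+O(1/r)$, and Lemma~\ref{lem:temple}, applied
to $z$ and to $z^0$, gives the first assertion.

Subtracting the two eigenvalue equations of $Q$ in each part gives
\[
\begin{aligned}
(\lambda+O(1))\Delta_A&=p+o(1)-k_1\Delta_S, & k_1&=Q_{A^-S^+}-Q_{A^+S^+},\\
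(\lambda+O(1))\Delta_B&=q+o(1)-k_2\Delta_S, & k_2&=Q_{B^-S^+}-Q_{B^+S^+},\\
\lambda\Delta_S&=1+o(1)-k_3\Delta_A-k_4\Delta_B,\quad & k_3&=Q_{S^-A^+}-Q_{S^+A^+},
\end{aligned}
\]
with $k_4=Q_{S^-B^+}-Q_{S^+B^+}$. If a part has only one class, we set the $k_i$ involving it to
zero and let its equation define the corresponding $\Delta_X$.

The degrees give a second expression for each $k_i$. For example,
\[
k_1=1+Q_{A^+S^-}-Q_{A^-S^-},\qquad k_3=-1+Q_{S^+A^-}-Q_{S^-A^-}.
\]
The expressions for $k_2$ and $k_4$ are the same with $B$ for $A$ and the opposite sign of $1$. From the
class sizes we get
\[
k_1\le t-\alpha+1,\qquad k_2\le t-\beta+1,\qquad k_3\le\tfrac a2+1,\qquad k_4\le\tfrac b2+1 .
\]
By the minimality of $e^*(X^+,S^+)$, either one of the blocks $X^+S^+$, $X^-S^-$ is empty or one of the
blocks $X^+S^-$, $X^-S^+$ is complete. In each case one of the two expressions shows that $k_i\ge-1$.

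Put $\xi=\lambda\Delta_A/p$, $\eta=\lambda\Delta_B/q$ and $\zeta=\lambda\Delta_S$. By
Lemma~\ref{lem:margin}, the system becomes
\[
\xi=1-c_1\zeta+o(1),\qquad\eta=1-c_2\zeta+o(1),\qquad\zeta=1-c_3\xi-c_4\eta+o(1),
\]
where all $c_i\ge-o(1)$, and $c_1$, $c_2$ and $c_3+c_4$ are at most $1-c+o(1)$. Hence
\[
\zeta=\frac{1-c_3-c_4+o(1)}{1-c_1c_3-c_2c_4}\in[c-o(1),\,1+o(1)],
\]
and then $\xi$ and $\eta$ lie in an interval of the same form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(iii)$]
Let $G$ be extremal. By $(ii)$ it has a balanced cut with a good full profile $\pi$, and $a,b\le2r$.
Take $z$ from Lemma~\ref{lem:sign}, and put $\Delta_X=0$ for a part with only one class. Then
\[
\mathcal E^*(z)-\sum_{uu'\in E(G)}(z_u-z_{u'})^2=\sum_{X\in\{A,B\}}
\Bigl[(e^*-e)(X^+,X^-)\,\Delta_X^2+2(e-e^*)(X^+,S^+)\,\Delta_X\Delta_S\Bigr]\ge0 .
\]
Hence $\lambda^*\ge R(z)\ge\lambda_2(Q^*(\pi))\ge\Theta^*$.

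Now let $\pi$ attain $\Theta^*$. It is good, because $r-\mu(\pi)\le\Theta^*\le\lambda^*$. Consider its
vector $z$ in the graph $G_\pi$. The identity above and Lemma~\ref{lem:con}$(i)$ give
$R(z)=\Theta^*+O(r^{-3})$. The degrees of each vertex into $A$, $S$ and $B$ agree exactly with $Q^*$. So for
a vertex $u$ in a class $Y$,
\[
(\Ad z-\Theta^*z)_u=\sum_{X\in\{A,S,B\}}\bigl(d_{X^+}(u)-Q^*_{YX^+}\bigr)\Delta_X=O(1/r).
\]
Thus $\res(z)=O(r^{-2})$, and Lemma~\ref{lem:temple} gives $\lambda_2(G_\pi)\le\Theta^*+O(r^{-3})$.
\end{proof}

\subsection{A sharp threshold for a positive proportion of pairs}\label{sec:exact}

Let $t\le r/3$, and put $M=rt/2$ and $a_0=r+1-k$. Since $\frac{2t}3\cdot\frac{7r}9>M$, we have
$1\le k<\frac{2t}3$ and $a_0>\frac{7r}9$. The maximality of $k$ gives $0\le m<r-2k$. Write
$\rho=r-k-\epsilon$, $\mu=r-\rho$ and $\theta=\rho+1=a_0-\epsilon$. The definition of $\rho$ gives
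\begin{equation}\label{eq:eps}
0\le\epsilon<1,\qquad m=\epsilon(\theta+1),\qquad M=\mu a_0+\epsilon(1-\epsilon).
\end{equation}

\begin{lem}\label{lem:orders}
Under {\rm(a)} or {\rm(b)}, a profile with $\mu(\pi)\ge\mu$ has $a=b=a_0$.
\end{lem}

\begin{proof}
Assume that $a\le b$, and write $a=a_0-i$ and $b=a_0+j$. Then $i\le t-k$. Also $j\ge0$, since
otherwise $K$ and $L$ would both exceed $M$. Let $\mathcal H=2ab/(a+b)$. By~\eqref{eq:amgm}
and~\eqref{eq:eps}, $\mathcal H\le M/\mu\le a_0+\frac14$. If $i\le0$, this forces $a=b=a_0$.

Suppose that $i\ge1$. Put $g=r+1-2k$ and $D=i(g-i)-m>0$. Then $K\ge a(r+1-a)=M+D$ and $L\le2M-K$, so
\eqref{eq:amgm} gives $\mu\mathcal H\le M-D^2/M$.

Let $f=\max\{i-j,0\}$. If $j\ge i$, then $a_0-\mathcal H\le i^2/a_0$. If $j<i$, then
\[
a_0-\mathcal H=\frac f2+\frac{(2i-f)^2}{2(2a_0-f)}\le\frac f2+\frac{i^2}{a_0}.
\]
Using~\eqref{eq:eps} and $\mu\le M/a_0$, we obtain
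\begin{equation}\label{eq:D}
D^2\le\frac M4+\frac{M^2i^2}{a_0^2}+\frac{M^2f}{2a_0}.
\end{equation}

Assume (a), and put $\tau=t/r\le\frac13$. If $f\ge1$, then $a(r+1-a)+b(r+1-b)\le2M$ reads
$fg-2m\le i^2+j^2$, so $f(g-2m)\le2i^2$. Hence $f\le ri^2/(2t^2)$ in all cases, and the right side
of~\eqref{eq:D} is at most
\[
\Bigl(\frac1{24}+\frac9{196}+\frac9{112}\Bigr)r^2i^2<0.17\,r^2i^2 .
\]
On the other hand, $m\le\frac{r-2k}2-2\tau^2r$ and $k<\frac23\tau r$. For $i=1$ this gives
$D\ge(\frac12-\frac23\tau+2\tau^2)r\ge\frac49r$. For $i\ge2$ it gives
\[
\frac Di\ge r-k-t-\frac m2\ge\Bigl(\frac34-\frac43\tau+\tau^2\Bigr)r\ge\frac5{12}r .
\]
Since $(5/12)^2>0.17$, this contradicts~\eqref{eq:D}.

Assume (b). Then $t=2k+1$, $m=\frac r2+k(k-1)$ and $r\ge6(k+1)^2$. Hence $t\le\frac r8$,
$t^2\le\frac{2r}3$ and $a_0\ge\frac{47}{48}r$. As $f\le i$, the right side of~\eqref{eq:D} is at most
\[
\Bigl(\frac1{64}+\frac9{2209}+\frac4{47}\Bigr)r^2i^2<0.105\,r^2i^2 .
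\]
But $D/i\ge g-i-m\ge\frac r2-k(k+2)>\frac r3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $G$ be connected and $r$-regular, with a $t$-cut and with $\lambda_2(G)\le\rho$. By
Lemmas~\ref{lem:lower} and~\ref{lem:orders}, $a=b=a_0$. For a side $X$ put
\[
m_X=\sum_{u\in X}\bar d(u),\qquad \chi_X=\sum_{u\in X}\frac1{\theta+\bar d(u)},\qquad s_X=\chi_X-1 .
\]
Then $m_A+m_B=K+L-2ka_0\le2m$. For an integer $d\ge0$ we have
$\frac1{\theta+d}\ge\frac1\theta-\frac d{\theta(\theta+1)}$, with equality exactly when $d\le1$.
By~\eqref{eq:eps},
\begin{equation}\label{eq:chi}
s_X\ge\frac{m-m_X}{\theta(\theta+1)},
\end{equation}
and so $s_A+s_B\ge0$.

Let $z$ be $0$ on $S$, and let $z_u=\pm1/(\theta+\bar d(u))$ elsewhere, with the plus sign on $A$ and the
minus sign on $B$. Using $2z_uz_{u'}\le z_u^2+z_{u'}^2$ on the missing edges of the sides, we get
\[
z^\top(\Ad-\rho I)z\ge\sum_{X\in\{A,B\}}(\chi_X^2-\chi_X)=s_A+s_B+s_A^2+s_B^2 .
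\]
Let $n=|V(G)|$. Since $\lambda_2\le\rho$, the left side is at most
$\frac\mu n(\one^\top z)^2=\frac\mu n(s_A-s_B)^2$. As $2\mu<n$, it follows that $s_A=s_B=0$. So
$z\perp\one$ and $R(z)\ge\rho$. Therefore $\lambda_2=\rho$, and $z$ is an eigenvector. In particular,
$\rho$ is a threshold.

Moreover, \eqref{eq:chi} now forces $m_A=m_B=m$ and holds with equality. So $S$ is independent, and each
side misses a matching covering $m$ vertices. Let $m_X(s)$ be the number of matched neighbors of
$s\in S$ in $X$. The eigenvalue equation at $s$ reads
\[
d_A(s)-d_B(s)=\frac{m_A(s)-m_B(s)}{\theta+1}.
\]
Since $m<\theta+1$, both sides vanish. So $G$ has the stated form, and $r$ and $m$ are even. For even
$r$ the product $ka_0$ is even, so $m$ is even exactly when $4\mid rt$.

Conversely, let $r$ and $m$ be even. Delete a matching covering $m$ vertices from $K_{a_0}$, and join it
to an independent $t$-set $S$ so that matched vertices have $k+1$ neighbors in $S$, the others have $k$,
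and every vertex of $S$ receives $r/2$ edges. This is possible because $ka_0+m=rt/2$. Attach a second
copy in the same way. The result has the stated form.

In any graph of that form, $z$ is an eigenvector for $\rho$. Lemma~\ref{lem:third} gives
$\lambda_3\le\frac12\sqrt{2a_0t}\le r/\sqrt6<\rho$. Hence $\lambda_2=\rho<r$, and the graph is connected
and extremal.
\end{proof}

\begin{cor}\label{cor:density}
Let $r\to\infty$ through even integers, and put $\gamma=\frac2{5\sqrt3}-\frac1{10}=0.1309\ldots$. The number
of $t$ satisfying {\rm(a)} and $4\mid rt$ is $(\gamma+o(1))r$ if $4\mid r$, and $(\gamma/2+o(1))r$ otherwise.
\end{cor}

\begin{proof}
Put $\tau=t/r$ and $y(t)=r-\psi$, so that $y(r+1-y)=M$ and $k=\lfloor y\rfloor$. Let $\phi=y-k$. Then
$m=\phi(r-2k)+O(1)$ and $r-2k=r\sqrt{1-2\tau}+O(1)$. So for $t\le r/3$, condition (a) reads
\[
\phi\le\frac12-\frac{2\tau^2}{\sqrt{1-2\tau}}+O(1/r).
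\]
On $[0,r/3]$ the second derivative $y''$ has order $1/r$. Van der Corput's
estimate~\cite[Theorem~2.2]{GK} bounds an exponential sum over an interval $I$, whose phase has second
derivative of order $\Lambda$, by $O(|I|\Lambda^{1/2}+\Lambda^{-1/2})$. So for each fixed integer $h\ne0$,
the sum of $e^{2\pi ihy(t)}$ over all $t$, or over all even $t$, in any subinterval is $O_h(\sqrt r)$. By
Weyl's criterion, $\phi$ is asymptotically equidistributed on every subinterval of length proportional
to $r$. Finally,
$\int_0^{1/3}\bigl(\frac12-2\tau^2/\sqrt{1-2\tau}\bigr)\,d\tau=\gamma$.
\end{proof}

\begin{rem}\label{rem:compare}
In this notation, $\rho-\psi=\phi-\epsilon=\frac{\phi k}{r-k}+O(1/r)$. So for a positive proportion of
pairs, $\lambda^*$ exceeds the threshold of~\cite{OS} by an amount bounded away from zero.
\end{rem}

\subsection{Odd degree and even connectivity}\label{sec:odd}

In this subsection $t=2l$ is fixed, $r$ is odd and large, and implied constants depend on $l$. Thus
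$k=l$, $m=l(l-1)$ and $M=lr$.

Call an $r$-regular graph \emph{standard} if it has a balanced $t$-cut with $a=b=a_0$. Name the sides so
that $K=M+D$ and $L=M-D$ with $D\ge0$. Then $A$ and $B$ miss matchings covering $m+D$ and $m-D$
vertices, so $D$ is even and $D\le m$. Standard graphs with $D=0$ exist, by the bipartite construction
in Section~\ref{sec:def}. Put
\[
\delta_s=d_A(s)-d_B(s)\quad(s\in S),\qquad \iota_u=\sum_{s\in S\cap N(u)}\delta_s\quad(u\in A\cup B).
\]
The $\delta_s$ are bounded odd integers with sum $2D$. Hence $\iota$ has sum $Dr+O(1)$ on each side. Let
$J$ be the sum of $\iota_u$ over the matched vertices of $A$ minus the sum over the matched vertices of
$B$, and put $T=\frac1r\sum_u\iota_u^2-2J$.

Given reals $x>0$, $\xi$ and $\omega$, define a vector $z$ by
\begin{equation}\label{eq:test}
z_s=\omega\delta_s\quad(s\in S),\qquad z_u=\frac{\pm\xi+\omega\iota_u}{x+1+\bar d(u)}\quad(u\in A\cup B),
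\end{equation}
with the plus sign on $A$ and the minus sign on $B$. Let $\Sigma_A$ and $\Sigma_B$ be its sums over the
sides. Expanding gives
\begin{equation}\label{eq:form}
\begin{aligned}
z^\top(\Ad-xI)z={}&\sum_{u\in A\cup B}\frac{(\pm\xi+\omega\iota_u)^2}{x+1+\bar d(u)}-2\xi^2-x\omega^2\sum_s\delta_s^2\\
&+(\Sigma_A-\xi)^2+(\Sigma_B+\xi)^2+\sum_{uu'}(z_u-z_{u'})^2,
\end{aligned}
\end{equation}
where the last sum runs over the two deleted matchings.

\begin{lem}\label{lem:expand}
Every standard graph satisfies
\[
2a_0(\lambda_2-\rho)=\frac1\rho\sum_s\delta_s^2+\frac T{r^2}+O(r^{-3}).
\]
\end{lem}

\begin{proof}
Take $x=\rho$, $\xi=\theta$ and $\omega=1/\rho$. Equality holds in~\eqref{eq:chi}, so $\chi_A+\chi_B=2$ and
\[
\Sigma_A=\theta-\frac D{\theta+1}+\frac{Dr+O(1)}{\rho\theta}=\theta+O(r^{-2}).
\]
Similarly $\Sigma_B=-\theta+O(r^{-2})$. So the second line of~\eqref{eq:form} is $O(r^{-4})$. Since
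$\sum_A\iota_u-\sum_B\iota_u=\sum_s\delta_s^2$, the first line equals
\[
\frac1\rho\sum_s\delta_s^2-\frac{2J}{\rho(\theta+1)}+\frac1{\rho^2}\sum_u\frac{\iota_u^2}{\theta+\bar d(u)}
=\frac1\rho\sum_s\delta_s^2+\frac T{r^2}+O(r^{-3}).
\]
Also $|z|^2=2a_0+O(1/r)$ and $\one^\top z=O(1/r)$. The entries of $\Ad z-\rho z$ are $O(r^{-2})$ on the
sides and $O(1/r)$ on $S$.

Projecting $z$ onto $\one^\perp$ changes the quadratic form by $O(r^{-3})$ and gives a vector with
$\res=O(r^{-3})$. By Lemmas~\ref{lem:temple} and~\ref{lem:good}, its Rayleigh quotient is within
$O(r^{-4})$ of $\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
A standard graph with $D=0$ has all $\delta_s=\pm1$. Hence $\lambda^*\le\rho+lr^{-2}+O(r^{-3})$.

Let $G$ be extremal, with a $t$-cut of profile $\pi$. By~\eqref{eq:eps}, $\mu(\pi)\ge M/a_0-O(r^{-2})$.
If one side had fewer than $a_0$ vertices, it would send at least $(l+1)(r-l)$ edges to $S$.
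Then~\eqref{eq:amgm} would give $\frac{2ab}{a+b}\le(1-l^{-2}+o(1))r$, although $a,b>r-t$. So $a,b\ge a_0$.
Now~\eqref{eq:amgm} gives $\frac{2ab}{a+b}\le a_0+O(1/r)$, and hence $a=b=a_0$.

By Theorem~\ref{thm:main}$(ii)$, $G$ is standard. Lemma~\ref{lem:expand} then shows that all
$\delta_s=\pm1$ and that $\lambda^*=\rho+lr^{-2}+O(r^{-3})$. It also shows that $G$ minimizes $T$, up to
$O(1/r)$, among the standard graphs with all $\delta_s=\pm1$.

In such a graph, $l+D$ vertices have $\delta_s=1$ and $l-D$ have $\delta_s=-1$. Let $l_0\in\{0,1\}$ be the
parity of $l$. Unmatched vertices have $\iota_u\equiv l\pmod2$, and the mean of $\iota$ on each side is
$D+O(1/r)$ with $D$ even. Hence $\frac1r\sum\iota_u^2\ge2D^2+2l_0-O(1/r)$.

A matched vertex has $l+1$ neighbors in $S$. So it satisfies $2D+1-l\le\iota_u\le l+1$, and
$\iota_u\le l-1$ if $D=0$. Therefore $J\le2m(l-1)$ if $D=0$, and $J\le2m(l-D)+2D(D+1)$ if $D\ge2$. Thus
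$T\ge T_D-O(1/r)$, where
\begin{equation}\label{eq:TD}
T_0=2l_0-4m(l-1),\qquad T_D=T_0+4m(D-1)-2D(D+2)\quad(2\le D\le l).
\end{equation}

$(i)$ Let $l=2$. Then $T_2=T_0-8$. If $D=2$, then all $\delta_s=1$ and $T=T_2+O(1/r)$. In that case the
partition into the unmatched vertices of $A$, the four matched vertices of $A$, $S$ and $B$ has
quotient matrix
\[
\begin{pmatrix}r-6&4&2&0\\ r-5&2&3&0\\ \frac{r-5}2&3&0&\frac{r-1}2\\ 0&0&2&r-2\end{pmatrix},
\]
with characteristic polynomial $(x-r)(x+1)\bigl(x^2-(r-5)x-3r+8\bigr)$.

We can make this partition equitable. Join the four matched vertices to the four triples in $S$. In
each side, join half of the unmatched vertices to one pair in $S$ and the other half to the
complementary pair. Since $\lambda_3\le0.44r$, the second eigenvalue of this graph is the number in $(i)$.
Its existence also forces $D=2$ in $G$, so by interlacing $\lambda_2(G)$ is at least that number.

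$(ii)$ Let $l\ge3$. Then $m\ge2l$, so~\eqref{eq:TD} gives $T_D>T_0$ for $2\le D\le l$.

We build a standard graph $G_0$ with $D=0$. Split $S$ into two $l$-sets, on which $\delta$ will be $1$
and $-1$, and split $A$ into three groups. The first group consists of the $m$ matched vertices, each
with $\iota=l-1$. If $l$ is even, the second has $\frac12l^2(l-2)$ vertices with $\iota=-2$, and the third
consists of the remaining vertices, an even number, with $\iota=0$. If $l$ is odd, the second and third
have $\frac12\bigl(r+1-l^2\pm l^2(l-2)\bigr)$ vertices with $\iota=\mp1$; both sizes are multiples of $l$,
since $2l\mid r+1$.

In each case, the prescribed number of edges from a group to a half of $S$ is divisible by $l$, so we
can join them biregularly. As $\sum_A\iota_u=l$, the vertices in the two halves of $S$ have
$\frac{r+1}2$ and $\frac{r-1}2$ neighbors in $A$. Let $B$ be a copy of $A$, attached with the halves of
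$S$ interchanged. The graph $G_0$ is standard, and it has $T=T_0+O(1/r)$.

In $G_0$ we have $\Gamma_j=\sum_{u\in A}\iota_u^{\,j}/(x+1+\bar d(u))$ for $j=0,1,2$. At $x=\rho$ we have
$\Gamma_0=1$ and $\Gamma_1\ne0$. So the largest root $x^*$ of the equation in $(ii)$ exceeds $\rho$. At
$x=x^*$ choose $(\xi,\omega)\ne(0,0)$ with
\[
(1-\Gamma_0)\xi=\Gamma_1\omega,\qquad(lx^*-\Gamma_2)\omega=\Gamma_1\xi .
\]
The first equation says that the vector~\eqref{eq:test} has $\Sigma_A=-\Sigma_B=\xi$, which gives the
eigenvalue equations on the sides. The second gives them on $S$. So this vector is an
$x^*$-eigenvector of $G_0$ orthogonal to $\one$. As $\lambda_3\le0.44r$, we get $\lambda_2(G_0)=x^*$.

Comparison with $G_0$ shows that $G$ has $D=0$ and $J=2m(l-1)$. So its matched vertices have the same
values of $\iota$ as in $G_0$. On its unmatched vertices, $\iota$ therefore sums to $-l^2(l-2)$ in $A$
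and to $l^2(l-2)$ in $B$. By parity, $\iota^2$ sums to at least $\nu$ on each of these two sets, with
equality in $G_0$.

Form the vector~\eqref{eq:test} in $G$ with the same $x^*$, $\xi$ and $\omega$. It again has
$\Sigma_A=-\Sigma_B=\xi$, so it is orthogonal to $\one$. The first line of~\eqref{eq:form} is at least its
value in $G_0$, which is $0$, and the second line is nonnegative. Hence $\lambda_2(G)\ge x^*$.
\end{proof}

\begin{rem}\label{rem:conj}
Wang and Zhou~\cite[Conjecture~1.1]{WZ} conjecture that, for fixed $l\ge2$ and large $r$ with
$l\mid r+1$, the value $\lambda^*(r,2l)$ equals an explicit number $\rho^*$. They show that
$\rho^*-\rho$ is $\frac1l+O(r^{-1})$ for odd $l$ and $l(l-1)^2r^{-2}+O(r^{-3})$ for even $l$. By
Theorems~\ref{thm:exact} and~\ref{thm:odd}, the conjecture fails for every $l\ge3$.

For $l=2$, their $\rho^*$ is the largest root of $(x-r+4)(x^2-1)=2(r-3)x$, which is
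$\rho+2r^{-2}+2r^{-3}+O(r^{-4})$. The value in Theorem~\ref{thm:odd}$(i)$ is
$\rho+2r^{-2}-2r^{-3}+O(r^{-4})$. So the conjecture fails for $l=2$ as well.
\end{rem}

\section{Concluding Remarks}\label{sec:remark}

In~\cite{OS}, the smaller of $\psi$ and $\psi_{\rm bd}$ is selected by the sign of a polynomial $W(r,t)$.
With $x=t-1$, it is
\[
W=4x(3x+1)r^3-(3x+1)(11x^2+1)r^2+4x(3x+1)(x^2-x+1)r-4x^3(x^2+x+2).
\]
O and Sui ask for a proof that its sign changes at most once as $t$ grows.

\begin{prop}
For each $r\ge3$, the sign of $W(r,t)$ changes at most once on $2\le t\le\frac{r+1}2$, and only from
positive to negative.
\end{prop}

\begin{proof}
We have
\[
\frac W{x(3x+1)}=4r^3-\Bigl(11x+\frac1x\Bigr)r^2+4(x^2-x+1)r-\frac{4x}{3x+1}\cdot x(x^2+x+2).
\]
For $1\le x\le\frac{r-1}2$, the sum of the first three terms has derivative at most $-10r^2+4r^2<0$. The
subtracted product is increasing. So the quotient is strictly decreasing.
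\end{proof}

We have not determined $\lambda^*(r,t)$ exactly for all pairs. Outside the sharp cases of
Theorems~\ref{thm:exact} and~\ref{thm:odd} and the previously known cases, an interval of length
$O(r^{-3})$ remains for large $r$. We have also not computed the constants $C$ and $r_0$. By
Theorem~\ref{thm:main}$(ii)$, for large $r$ the remaining problem concerns balanced cuts only. The proof of
Theorem~\ref{thm:odd} shows that the six classes may have to be split further, in a way that depends
on divisibility conditions on $r$. The first case left open for infinitely many $r$ is $t=3$ with
$4\nmid r$.

\end{document}
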